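\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\Large Local tangential Markov inequalities on singular algebraic curves of $\R^n$:
a length--area proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract-} We give a short proof of Gendre's local tangential Markov inequalities on
singular real algebraic curves. It uses B\'ezout's theorem, Puiseux's theorem and elementary
function theory in one variable. The constants depend only on the degree of the curve.

\section{Introduction}

L.~\textsc{Bos}, N.~\textsc{Levenberg}, P.~\textsc{Milman} and B.~A.~\textsc{Taylor}
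\cite{blmt1} characterized the algebraic manifolds, among the smooth compact submanifolds of
$\R^n$, by a tangential Markov inequality of exponent $1$. M.~\textsc{Baran} and
W.~\textsc{Ple\'sniak} \cite{bp} obtained a related characterization of semialgebraic curves.
Local inequalities at regular points are due to C.~\textsc{Fefferman} and R.~\textsc{Narasimhan}
\cite{fn1,fn2}, and singular arcs are studied in \cite{blmt2}. L.~\textsc{Gendre} \cite{gendre}
proved a local inequality at every point of an algebraic curve, with an exponent governed by the
multiplicity. He constructs a proper projection, continues a Puiseux parametrization to a dense
open subset of the plane, and deduces a H\"older estimate for a pluricomplex Green function in
the geodesic metric of the complexified curve.

In this article we prove Gendre's theorem without any of these steps. By B\'ezout's theorem, a
polynomial of degree $d$ composed with a local parametrization takes each value $O(d)$ times.
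One application of the Cauchy--Schwarz inequality then bounds it on a disc in terms of its
maximum on a radius, and the three lines theorem turns this into a bound for the derivative.
The substitution $t\mapsto t^2$ reduces the three cases of the theorem to a single inequality.

Several of these ideas are known. Counting values by B\'ezout's theorem in order to bound
algebraic functions is the method of N.~\textsc{Roytwarf} and Y.~\textsc{Yomdin} \cite{ry}.
Their paper and its sequels \cite{br1,yomdin} are the work closest to ours, and they contain
inequalities of the type of our Lemma~1. These are derived there from coefficient or distortion
theorems for multivalent functions, together with estimates of Cartan or Remez type. The case we
need has a direct proof by the classical length--area method of Ahlfors, Cartwright and Spencer
(see \cite[Chapter~2]{hayman}). Passing from growth to derivatives by the theorems of Hadamard
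and Cauchy is standard (see \cite{br2}), and we read the tangential derivative on a Puiseux
parametrization as in \cite{gendre}. Our contribution is the short route through these ideas,
and the uniform constants that it gives.

\section{Statement of the Theorems}

A \textit{piece of algebraic curve} is a connected subset $A$, with more than one point, of a
real algebraic set of dimension $1$ in $\R^n$. No irreducibility is assumed. We write $\tilde A$
for the smallest complex algebraic subset of $\C^n$ containing $A$, and $D$ for its degree. The
open Euclidean ball is $B(x_0,\rho)$, and $\norm{\cdot}_K$ is the supremum norm on $K$.

The unit vectors of the tangent cone $C(A,x_0)$ are the limits of
$(a_\nu-x_0)/|a_\nu-x_0|$, where $a_\nu\in A\setminus\{x_0\}$ and $a_\nu\to x_0$. The sign of
these vectors plays no role below.

We write $x_0\in A_{reg}$ if $A$ coincides near $x_0$ with $\varphi((-\delta,\delta))$ or with
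$\varphi([0,\delta))$, where $\varphi$ is a real analytic embedding of $(-\delta,\delta)$ and
$\varphi(0)=x_0$. In the second case we write $x_0\in\partial A$. Every point of $A$ at which
$\tilde A$ is smooth lies in $A_{reg}$ (see 3.2).

\begin{thm}
Let $A$ be a piece of algebraic curve and put $C=(330D)^2$. For every $x_0\in A$ there is
$\eps_0\in(0,1]$ such that the following hold for all $\eps\in(0,\eps_0)$, all
$p\in\R[x_1,\dots,x_n]$ and all unit vectors $v\in C(A,x_0)$.
\begin{enumerate}
\item Whether $x_0$ is singular or not,
$$
|D_vp(x_0)|\le\left(\frac{C(\deg p)^2}{\eps}\right)^{k}\norm{p}_{A\cap B(x_0,\eps^k)},
$$
where $k$ is the multiplicity of $\tilde A$ at $x_0$.
\item If $x_0\in A_{reg}\setminus\partial A$,
$$
|D_vp(x_0)|\le\frac{C\deg p}{\eps}\,\norm{p}_{A\cap B(x_0,\eps)}.
$$
\item If $x_0\in A_{reg}\cap\partial A$,
$$
|D_vp(x_0)|\le\frac{C(\deg p)^2}{\eps}\,\norm{p}_{A\cap B(x_0,\eps)}
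\le\left(\frac{C\deg p}{\eps}\right)^2\norm{p}_{A\cap B(x_0,\eps)}.
$$
\end{enumerate}
\end{thm}

This is \cite[Th\'eor\`eme 1]{gendre}. The constants $C_1$ and $C_2$, which are locally bounded
functions of $x_0$ there, are here $1$ and $C$ at every point. All three parts come from the
next statement.

\begin{thm}
Let $\varphi:(-\delta,\delta)\to A$ be real analytic, with
$$
\varphi(t)=x_0+t^mv+O(t^{m+1}),\qquad m\ge1,\quad |v|=1.
$$
There is $\rho_0>0$ such that, for all $\rho\in(0,\rho_0)$ and all polynomials $p$,
$$
|D_vp(x_0)|\le\frac{(330D\deg p)^m}{\rho}\,\norm{p}_{A\cap B(x_0,\rho)}.
$$
\end{thm}

The proof has two further consequences.

\begin{cor}
In part 2 of Theorem 1, one $\eps_0$ serves for all points of a given compact subset of
$A_{reg}\setminus\partial A$.
\end{cor}

\begin{cor}
If $A$ is a neighbourhood of $x_0$ in a real algebraic curve, then $(\deg p)^2$ can be replaced
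by $\deg p$ in part 1 of Theorem 1.
\end{cor}

\section{Preliminaries}

\subsection{Algebraic curves and B\'ezout's theorem}

The set $\tilde A$ has pure dimension $1$: it lies in the complexification of a real curve, and
$A$ has no isolated point. Its degree $D$ is the sum of the degrees of its irreducible
components. We use B\'ezout's theorem in the following form \cite[Theorem I.7.7]{hartshorne}.

\textit{On an irreducible algebraic curve of degree at most $D$ in $\C^n$, a polynomial of
degree $d$ either vanishes identically or has at most $Dd$ zeros.}

\subsection{Multiplicity and Puiseux parametrization}

Translate $x_0$ to the origin. We use Puiseux's theorem in the following form
\cite[\S6.1]{chirka}.

\textit{There are finitely many holomorphic maps $\varphi_i$ from discs centred at $0$ into
$\tilde A$, with $\varphi_i(0)=0$, which together map the union of these discs, glued at their
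centres, homeomorphically onto an open neighbourhood of $0$ in $\tilde A$.}

Let $m_i$ be the order of $\varphi_i$ at $0$. By definition, the multiplicity $k$ is the least
number of sheets at $0$ of a linear form $\ell:\tilde A\to\C$ having $0$ as an isolated zero.
For any such form, $\ell\circ\varphi_i$ has order at least $m_i$, so it takes each small nonzero
value at $m_i$ or more points near $0$. Hence $\sum m_i\le k$.

\begin{pro}
The cone $C(A,x_0)$ has finitely many unit vectors. For each such $v$ there are $m\le k$ and a
real analytic map $\varphi:(-\delta,\delta)\to\R^n$ such that
$$
\varphi(t)=x_0+t^mv+O(t^{m+1}),\qquad \varphi([0,\delta))\subset A .
$$
\end{pro}

\textbf{Proof:} Take $x_0=0$. Some coordinate of $\varphi_i$ has order exactly $m_i$, and after
a local change of parameter it equals $t^{m_i}$. Then $\varphi_i(t)$ can be real only if $t$
lies on one of the $2m_i$ rays where $t^{m_i}\in\R$.

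Let $a_\nu\in A\setminus\{0\}$ with $a_\nu\to0$ and $a_\nu/|a_\nu|\to v$. Passing to a
subsequence, $a_\nu=\varphi(t_\nu)$ for a single $\varphi=\varphi_i$, of order $m\le k$, with
$t_\nu\to0$ on a single ray. The branch and the ray determine $v$, so there are finitely many
$v$. Multiplying the parameter by a constant, we arrange that $t_\nu>0$ and
$\varphi(t)=t^mv+O(t^{m+1})$. On the real axis $\im\varphi$ is real analytic and vanishes at
every $t_\nu$, so it vanishes identically.

Suppose that $0<s<s'$ are small and that $\varphi(s),\varphi(s')\notin A$. Then
$A\cap\varphi([s,s'])$ is closed in $A$. It is also open in $A$, being the intersection of $A$
with the image of the open sector $s<|t|<s'$, $|\arg t|<\pi/m$. It omits $0$ and $A$ is
connected, so it is empty. Thus no $t_\nu$ lies between $s$ and $s'$. Since $t_\nu\to0$, the
numbers $s>0$ with $\varphi(s)\notin A$ cannot accumulate at $0$. $\blacksquare$

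\medskip
If $k=1$ there is one branch, of order $1$, with two opposite rays. The proof shows that near
$x_0$ the set $A$ is the image of one or both of them, so $x_0\in A_{reg}$.

\section{Growth of a function of bounded valency}

In this section $f$ is holomorphic in a neighbourhood of the disc $|t|\le r$, and takes each
value at no more than $q$ points of this disc. In particular $f$ is not constant.

\subsection{Estimate on a disc}

\begin{lem}
We have $|f(t)|\le e^{15q}\norm{f}_{[0,r]}$ for $|t|\le r/2$.
\end{lem}

\textbf{Proof:} Put $a=\norm{f}_{[0,r]}>0$, $b=\max_{|t|\le r/2}|f(t)|$ and $L=\log(b/a)$. We
may assume $L>0$. Let
$$
E=\{t:\ r/2<|t|<r,\ a<|f(t)|<b\}.
$$
For $r/2<s<r$, the circle $|t|=s$ contains a point where $|f|\le a$, namely $s$. By the maximum
principle it also contains a point where $|f|\ge b$. Each of the two arcs joining these points
has an open subarc in $E$ along which $\log|f|$ passes from $\log a$ to $\log b$. Therefore
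$$
2L\le\int_{E\cap\{|t|=s\}}\left|\frac{f'}{f}\right||dt| .
$$
Integrate over $s\in(r/2,r)$ and apply the Cauchy--Schwarz inequality. Then change variables by
$w=f(t)$, a map with Jacobian $|f'|^2$ which covers each point at most $q$ times. All double
integrals being with respect to area, we get
$$
(rL)^2\le\left(\iint_E\left|\frac{f'}{f}\right|\right)^2
\le\frac{3\pi r^2}{4}\iint_E\left|\frac{f'}{f}\right|^2
\le\frac{3\pi r^2}{4}\,q\iint_{a<|w|<b}\frac1{|w|^2}
=\frac{3\pi^2}{2}\,r^2qL .
$$
Hence $L\le\frac32\pi^2q<15q$. $\blacksquare$

\subsection{Estimate of a Taylor coefficient}

\begin{lem}
If $f(t)=f(0)+\alpha t^m+O(t^{m+1})$ with $1\le m\le q$, then
$$
|\alpha|\le\left(\frac{60e\,q}{mr}\right)^m\norm{f}_{[-r,r]} .
$$
\end{lem}

\textbf{Proof:} Normalize so that $\norm{f}_{[-r,r]}=1$, and put $g(z)=f(\frac r4\sin z)$. In
the strip $|\im z|\le1$ we have $|\sin z|\le\cosh1<2$, so $|g|\le e^{15q}$ there by Lemma~1. On
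the real axis $|g|\le1$. Hadamard's three lines theorem, applied in each half of the strip,
gives
$$
|g(z)|\le e^{15q|\im z|},\qquad|\im z|\le1 .
$$
In particular $|g|\le e^m$ on the circle $|z|=m/(15q)$. The coefficient of $z^m$ in $g$ is
$\alpha(r/4)^m$, so Cauchy's inequality gives $|\alpha|(r/4)^m\le e^m(15q/m)^m$. $\blacksquare$

\section{Proof of the theorems}

We begin with Theorem 2.

\medskip
\textbf{Proof:} Extend $\varphi$ holomorphically near $0$. A coordinate of $\varphi-x_0$ of
order exactly $m$ is the $m$-th power of a function univalent near $0$. So we can fix
$r_0\in(0,\delta)$ such that, on the disc $|t|\le r_0$,
\begin{equation}
\varphi\text{ is holomorphic and at most $m$-to-one, and }\
|\varphi(t)-x_0|\le\tfrac32|t|^m .
\end{equation}
By the identity theorem, $\varphi$ maps this disc into one irreducible component of $\tilde A$.

Let $p$ have degree $d$ and put $f=p\circ\varphi$. Then
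$$
f(t)=p(x_0)+D_vp(x_0)\,t^m+O(t^{m+1}).
$$
If $f$ is constant there is nothing to prove. Otherwise B\'ezout's theorem applies to $p-w$ for
every $w\in\C$, and shows that $f$ takes each value at no more than $q=mDd$ points of the disc.

Let $0<\rho<\rho_0:=r_0^m$ and $r=\frac12\rho^{1/m}$. By (1),
$\varphi([-r,r])\subset A\cap B(x_0,\rho)$. Lemma~2 now gives
$$
|D_vp(x_0)|\le\left(\frac{60e\,Dd}{r}\right)^m\norm{f}_{[-r,r]}
\le\frac{(120e\,Dd)^m}{\rho}\,\norm{p}_{A\cap B(x_0,\rho)},
$$
and $120e<330$. $\blacksquare$

\medskip
We turn to Theorem 1.

\medskip
\textbf{Proof:} There are finitely many $v$, so it suffices to find $\eps_0$ for each of them.
We may assume $d=\deg p\ge1$.

For part 1, take $\varphi$ and $m\le k$ from Proposition~1. The map
$$
t\mapsto\varphi(t^2)=x_0+t^{2m}v+O(t^{2m+1})
$$
sends a whole interval about $0$ into $A$. Apply Theorem~2 to it with $\rho=\eps^k$, where
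$\eps<\min(1,\rho_0)$. The resulting factor is $(330Dd)^{2m}\eps^{-k}\le(Cd^2/\eps)^k$.

For parts 2 and 3, let $\varphi$ be the embedding in the definition of $A_{reg}$, scaled so that
$\varphi'(0)=\pm v$, and take $\rho=\eps<\min(1,\rho_0)$. In part 2, apply Theorem~2 to
$\varphi(t)$, with $m=1$. In part 3, apply it to $\varphi(t^2)$, with $m=2$. The factors are
$330Dd/\eps$ and $(330Dd)^2/\eps$ respectively. $\blacksquare$

\medskip
It remains to prove the two corollaries.

\medskip
\textbf{Proof:} For Corollary 1, let $\varphi$ be the parametrization by arc length near a point
of $A_{reg}\setminus\partial A$. Choose $r_0$ so small that $\varphi([-2r_0,2r_0])\subset A$ and
that, on $|t|\le2r_0$, the map $\varphi$ is holomorphic and injective with
$|\varphi'|\le\frac32$. Then (1) holds, with $m=1$ and this $r_0$, for every translate
$\varphi(s+\cdot)$ with $-r_0<s<r_0$. So one $\eps_0$ serves near the point, and compactness
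concludes.

For Corollary 2, take $\varphi$ from Proposition~1. The equations of the curve vanish on
$\varphi([0,\delta))$, hence on $\varphi((-\delta,\delta))$. For small $\delta$ this arc
therefore lies in $A$, and Theorem~2 applies to $\varphi$ itself. $\blacksquare$

\medskip
We end with an example, a variant of the arcs $(t^a,t^b)$ of \cite{blmt2}. For $k\ge2$ let
$$
\varphi(t)=(t^k,t^{k+1},\dots,t^{2k-1}),\qquad v=(1,0,\dots,0).
$$
This curve has multiplicity $k$ at the origin. Every polynomial $f(t)$ of degree at most $kN$
that is divisible by $t^k$ has the form $p\circ\varphi$ with $\deg p\le N$, and $D_vp(0)$ is its
coefficient of $t^k$. Let $T_N$ be the Chebyshev polynomial. On the piece $\varphi([0,1])$, the
choice $f=2^{-k}(1-T_N(1-2t))^k$ gives $|p|\le1$ and $D_vp(0)=N^{2k}$. On the piece
$\varphi([-1,1])$, the choice $f=T_N^k$ with $N$ odd gives $|p|\le1$ and $|D_vp(0)|=N^k$. So the
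powers of $\deg p$ in part 1 of Theorem~1 and in Corollary~2 cannot be lowered.

The second choice also shows that $\eps_0$ must depend on $x_0$. A bound
$|D_vp|\le M(\deg p)^\gamma\norm{p}_A$ holding with one constant $M$ at all the regular points
$\varphi(t)$, $t\downarrow0$, would pass to the origin and force $\gamma\ge k$. For $k\ge3$ this
excludes $\gamma=2$ as well. A single $\eps_0$ for a whole compact singular piece, with the
multiplicity taken at the moving point as in \cite[Corollaire 1]{gendre}, is therefore
impossible in general.

\end{document}
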